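\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\MM}{\mathbb M}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\udot}{{}^{\textstyle .}}
\newtheorem{theorem}{Theorem}

\title{Excluding $\PSL_2(27)$ from the Monster without a search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson proved by a computer search that $\PSL_2(27)$ is not a subgroup of the
Monster. We give a short proof by hand. Such a subgroup would give rise to a
holomorphic vertex operator algebra of central charge $24$ whose weight-one
space has dimension $12$, and no such algebra exists.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
In the determination of the maximal subgroups of the Monster $\MM$, completed
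in \cite{DLP}, a few small simple groups held out the longest. One of them,
$\PSL_2(27)$, survived the analysis of Norton and Wilson
\cite{Anatomy1,Anatomy2}, and was eliminated by Wilson \cite{L227}. He reduces
the problem to one class of subgroups $3^3{:}13$. He then constructs such a
subgroup by machine, together with the involutions inverting its element of
order $13$, and tests the $78$ resulting cases, which fall into six orbits.
We know of no other proof.

Here we replace the construction and the search by a count, which involves no
calculation with elements of $\MM$. Suitable subgroups $G$ of $\MM$ determine
`orbifolds' of the moonshine module, whose weight-one dimension $d(G)$ is a sum
over the conjugacy classes of $G$. By a theorem of Dong and Mason, $d(G)$ is
either $0$ or at least $24$. We show that a subgroup $\PSL_2(27)$ would have
$d(G)=12$.

The preliminary reduction in Section~\ref{theory} follows
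\cite[Section 2]{L227} in outline, and we prove the version we need from the
earlier papers \cite{Anatomy2,oddlocals}. The cyclic orbifolds in
Section~\ref{cyclic} are known from the work of Tuite \cite{Tuite} and Carnahan
\cite{Carnahan}. Non-abelian orbifolds are studied in \cite{EG,GK}, and the
method of Section~\ref{anomaly} is that of \cite{JF}. The general theory of
orbifolds, which we quote, is deep, and for insoluble groups it rests on a
recent preprint of Riesen \cite{Riesen}. What appears to be new is its use to
exclude a subgroup.

\section{Group-theoretic results}
\label{theory}
Suppose throughout that $L\cong\PSL_2(27)$ is a subgroup of $\MM$. Let
$B=E{:}\langle g\rangle\cong3^3{:}13$ be a Borel subgroup of $L$, and let
$t\in L$ be an involution inverting $g$, so that $L=\langle B,t\rangle$. We may
identify $E$ with $\FF_{27}$, on which $g$ acts as a scalar of order $13$.

We use the following standard facts about $\MM$ (see \cite{Atlas}).
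\begin{enumerate}
\item[(M1)] A product of two $2A$-elements is never in class $3B$.
\item[(M2)] An involution commuting with a $7B$-element is in class $2B$, and
their product is in $14C$. The elements of order $26$ are the commuting
products $2A\cdot13A$, in class $26A$, and $2B\cdot13B$, in class $26B$.
\item[(M3)] A $13A$-element has centralizer $13\times\PSL_3(3)$, and the group
it generates has normalizer $(13{:}6\times\PSL_3(3)).2$. The centralizer of a
$13B$-element has order $2^3\cdot3\cdot13^3$.
\item[(M4)] The $3B$-normalizer is $3^{1+12}\udot2\udot\Suz{:}2$, and the
central involution of $2\udot\Suz$ acts as $-1$ on $3^{12}$.
\end{enumerate}
We also quote two results on subgroups.
\begin{enumerate}
\item[(M5)] \cite[Table 3]{Anatomy2} In a subgroup $\PSL_2(27)$ of $\MM$, the
elements of order $7$ are in class $7B$.
\item[(M6)] \cite[especially Propositions 6.1, 6.2 and Theorem 6.5]{oddlocals}
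There is no $3A$-pure or $3C$-pure $3^3$ in $\MM$. If a $3B$-pure $3^3$ has all
its subgroups of order $9$ conjugate in $\MM$, then either
\begin{enumerate}
\item[(i)] its normalizer has shape $3^{3+2+6+6}{:}(\PSL_3(3)\times SD_{16})$, or
\item[(ii)] it lies in exactly one conjugate of the group $3^{1+12}$ of (M4).
\end{enumerate}
\end{enumerate}
The table cited in (M5) gives the class fusions remaining for simple subgroups
not already classified in \cite{Anatomy1,Anatomy2}, and no $\PSL_2(27)$ is among
those classified. We have stated (M6) in the form in which it is applied in
\cite{L227}.

By (M5) and (M2), the involutions of $L$ are in $2B$ and its elements of order
$14$ are in $14C$. Since $g$ is transitive on the subgroups of order $3$ in $E$,
and on those of order $9$, we see from (M6) that $E$ is $3B$-pure and satisfies
(i) or (ii). Note also that
\begin{equation}
\label{invert}
\text{any involution inverting $E$ is in class $2B$.}
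\end{equation}
Indeed, if $y$ inverts $u\in E\setminus\{1\}$, then $u=y\cdot yu$ is a product of
two conjugates of $y$, and (M1) applies.

Suppose first that (i) holds. We shall find a $2A$-element centralizing $L$.
Put $N=N_\MM(E)$ and $A=C_{O_3(N)}(g)$. Then $|A|\equiv3^{17}\equiv9\pmod{13}$,
and $|A|$ divides $27$ by (M3). So $|A|=9$, whence $g$ is in $13A$ and
$C_\MM(g)=\langle g\rangle\times S$ with $S\cong\PSL_3(3)$. By coprime action
$C_N(g)/A\cong13\times SD_{16}$, so $K=S\cap N$ has shape $A.SD_{16}$. By (M3),
$t$ acts on $S$ as conjugation by some $s\in S$ with $s^2=1$.

Now $K$ preserves the fixed space of $A$ on $\FF_3^3$. Hence, up to duality, it
fixes a line $\ell_\infty$ of the projective plane, and lies in the affine group
$3^2{:}\GL_2(3)$. As $K$ contains a Sylow $2$-subgroup of this group, we may
choose affine coordinates so that it contains the orthogonal group $D_8$ of the
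anisotropic form $X^2+Y^2$. Also $A$ contains a non-trivial translation, since
$9\nmid|\GL_2(3)|$, and $D_8$ acts irreducibly on the translations. Therefore $K$
contains all translations, and so contains the half-turn about every affine
point and the orthogonal reflection in every affine line.

An involution of $S$ is a homology, with a centre and an axis, and two
involutions commute if the centre of each lies on the axis of the other. If $s$
is trivial or has axis $\ell_\infty$, then it commutes with a half-turn.
Otherwise let $s$ have centre $P$ and axis $\ell\ne\ell_\infty$. If
$P\in\ell_\infty$, then $s$ commutes with the half-turn about any affine point
of $\ell$. If $P\notin\ell_\infty$, then $s$ commutes with the reflection in the
line through $P$ perpendicular to $\ell$. In every case some involution $y\in K$
commutes with $t$.

This involution commutes with $g$, so it is in $2A$ by (M2), and it acts on
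$E=\FF_{27}$ as a scalar $\pm1$. By \eqref{invert} the scalar is $+1$. Thus $y$
centralizes $L=\langle E,g,t\rangle$, and in particular centralizes a
$7B$-element. This contradicts (M2).

Hence (ii) holds. Let $Q$ be the unique conjugate of $3^{1+12}$ containing $E$,
and let $Z$ be its centre. Then $g$ normalizes $Q$ and centralizes $Z$, so
$E\cap Z=1$ and $E=[EZ,g]$. By coprime action on the normal subgroup $Q.2$ of
$N_\MM(Z)$, there is an involution $y$ which commutes with $g$ and acts as $-1$
on $Q/Z$. It normalizes $EZ$, so it normalizes $E=[EZ,g]$, and inverts it. By
\eqref{invert} and (M2), $gy$ is in $26B$. We have established the following.

\begin{theorem}
\label{reduction}
The elements of orders $2,3,7,13,14$ in $L$ are in classes $2B$, $3B$, $7B$,
$13B$, $14C$ respectively. There is an involution $y\in\MM$ which commutes with
$g$ and inverts $E$, and $gy$ is in class $26B$. In particular $B$ lies in the
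Frobenius group $F=E{:}\langle gy\rangle\cong3^3{:}26$.
\end{theorem}

\section{Orbifold strategy}
\label{strategy}
Let $V$ be the moonshine module \cite{FLM}, a vertex operator algebra (VOA) of
central charge $24$ with automorphism group $\MM$ and with $V_1=0$. We call a
VOA \emph{holomorphic} if it is strongly rational (that is, simple, self-dual,
rational, $C_2$-cofinite and of CFT type) and is its own only irreducible
module.

For each $x\in\MM$ there is a unique irreducible $x$-twisted $V$-module $V(x)$.
It carries a projective action of $C_\MM(x)$, and its graded dimension is
proportional to $T_x(-1/\tau)$, where $T_x$ is the McKay--Thompson series
\cite{DLM}. For $x\ne1$ all its weights are positive. We write $V(x)_1$ for its
subspace of weight one.

The fixed-point algebra $V^\MM$ is strongly rational
\cite[Theorem 1.4]{Riesen}. Its module category is therefore that of the twisted
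double of $\MM$ for some $3$-cocycle $\omega$ with values in $\CC^\times$
\cite{Kirillov,DNR}. This cocycle is called the \emph{anomaly}. A
\emph{trivialization} on a subgroup $G$ is a $2$-cochain on $G$ whose coboundary
is $\omega|_G$. We need three general results.

\begin{enumerate}
\item[(V1)] A trivialization on $G$ turns the projective action of $C_G(x)$ on
$V(x)$ into a linear action, for each $x\in G$. These actions are compatible
with conjugation in $G$ and with restriction to subgroups, and do not change if
the trivialization is multiplied by a coboundary. The sum
$$\bigoplus_x V(x)^{C_G(x)},$$
over representatives $x$ of the conjugacy classes of $G$, is a holomorphic VOA
of central charge $24$. This is the description of the holomorphic extensions of
a fixed-point algebra in \cite[Theorem 1]{EG}, which builds on \cite{DS,HKL};
see also \cite{GK}.

\item[(V2)] If $x$ has order $n$, then $\langle x\rangle$ has a trivialization
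if and only if the weights of $V(x)$ lie in $\frac1n\ZZ$. In that case the
functions
$$Z(x^a,x^b;\tau)=\mathrm{tr}_{V(x^a)}\,x^bq^{L_0-1},\qquad q=e^{2\pi i\tau},$$
satisfy $Z(x^a,x^b;\gamma\tau)=Z((x^a,x^b)\gamma;\tau)$ for all
$\gamma\in\mathrm{SL}_2(\ZZ)$. See \cite{EMS,GK}.

\item[(V3)] If $W$ is a holomorphic VOA of central charge $24$, then $W_1=0$ or
$\dim W_1\ge24$. Indeed, the Lie algebra $W_1$ is zero, or abelian of dimension
$24$, or semisimple \cite{DM1}. In the last case $(\dim W_1-24)/24$ is the ratio
of the dual Coxeter number of any simple factor to its level \cite{DM1}, and the
level is a positive integer \cite{DM2}.
\end{enumerate}

Given a trivialization on $G$, define
$$n_G(x)=\dim V(x)_1^{C_G(x)},\qquad d(G)=\sum_x n_G(x),$$
the sum being over class representatives. Note that $n_G(1)=0$. By (V1) and
(V3),
\begin{equation}
\label{gap}
d(G)=0\quad\text{or}\quad d(G)\ge24.
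\end{equation}
If $x\in H\le G$ and we restrict the trivialization to $H$, then
\begin{equation}
\label{restrict}
n_G(x)\le n_H(x),\quad\text{with equality if }C_G(x)\le H.
\end{equation}
For cyclic $H$ the numbers $n_H(x)$ are independent of the trivialization,
because $H^2(H,\CC^\times)=0$.

We evaluate these numbers for the relevant cyclic groups in
Section~\ref{cyclic}, and show in Section~\ref{anomaly} that $F$ and $L$ have
compatible trivializations. In Section~\ref{finale} we apply \eqref{gap} twice,
first to $F$ and then to $L$.

\section{Counting for cyclic groups}
\label{cyclic}
\begin{theorem}
\label{cyclictheorem}
Let $p\in\{2,3,7,13\}$.
\begin{enumerate}
\item[(a)] If $x$ is in class $pB$, then $\langle x\rangle$ has a
trivialization, and $n_{\langle x\rangle}(x)=\dim V(x)_1=24/(p-1)$.
\item[(b)] If $x$ is in class $14C$ or $26B$, then $\langle x\rangle$ has a
trivialization, and $d(\langle x\rangle)=0$.
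\end{enumerate}
\end{theorem}

\begin{proof}
Put $k=24/(p-1)$. We take the McKay--Thompson series from \cite{CN,Borcherds}.

(a) Here $T_x=k+(\eta(\tau)/\eta(p\tau))^k$, so $T_x(-1/\tau)$ is a power series
in $q^{1/p}$ with constant term $k$. Thus (V2) applies, and the functions
$Z(x,x^b;\tau)$ are the translates $T_x(-1/(\tau+j))$. They all have constant
term $k$. So $V(x)_1$ has dimension $k$, and $x$ acts trivially on it.

(b) Here $x$ has order $2p$, with $p=7$ or $13$, its powers of orders $2$ and
$p$ are in $2B$ and $pB$, and
$$T_x=-k+\left(\frac{\eta(2\tau)\eta(p\tau)}{\eta(\tau)\eta(2p\tau)}\right)^k.$$
We have $T_x(-1/\tau)=T_x(\tau/2p)$, so (V2) applies, and $T_x$ has constant term
$0$ at the cusps $\infty$ and $0$. At the other two cusps of $\Gamma_0(2p)$,
namely $1/2$ and $1/p$, the eta quotient vanishes, and $T_x$ takes the value
$-k$.

Now $2p\cdot d(\langle x\rangle)$ is the sum of the constant terms of the
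functions $Z(x^a,x^b;\tau)$, for $a,b$ modulo $2p$. By (V2), each of these is an
expansion of $T_w$, where $\langle w\rangle=\langle x^a,x^b\rangle$, at a cusp
determined by the order of $x^a$. The constant term is $0$ if $x^a$ has order
$1$ or $2p$. The other pairs are as follows.
$$
\begin{array}{cccc}
\text{order of }w&\text{order of }x^a&\text{number of pairs}&\text{constant term}\\
\hline
2&2&2&24\\
2p&2&2(p-1)&-k\\
p&p&p(p-1)&k\\
2p&p&p(p-1)&-k
\end{array}
$$
The first two rows cancel, and so do the last two.
\end{proof}

\section{Removing the anomaly}
\label{anomaly}
\begin{theorem}
\label{anomalytheorem}
Both $L$ and $F$ have trivializations. For any choice of these, and any
$u\in E\setminus\{1\}$, we have $n_L(u)=n_F(u)$.
\end{theorem}

\begin{proof}
For the first statement it suffices to show that the class of $\omega$ vanishes
on each Sylow subgroup of $L$ and of $F$. By Theorems~\ref{reduction} and
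\ref{cyclictheorem}, it vanishes on the subgroups of orders $2$, $7$ and $13$.
This leaves the four-group in $L$, and $E$.

For an elementary abelian group $A$, with dual $A^*$, we have
$H^3(A,\CC^\times)\cong H^4(A,\ZZ)$ and a natural exact sequence
$$0\longrightarrow S^2A^*\longrightarrow H^4(A,\ZZ)\longrightarrow
\Lambda^3A^*\longrightarrow0$$
(see for example \cite{JFT}). For the four-group, the class of $\omega$ is
therefore a quadratic form on $\FF_2^2$. It vanishes on all three subgroups of
order $2$, so it is zero.

On $E$ the class of $\omega$ is fixed by $g$ and $y$, because inner
automorphisms of $\MM$ act trivially on its cohomology. As $y$ acts as $-1$ on
$\Lambda^3E^*$, the class lies in $S^2E^*$. The eigenvalues of $g$ on $E^*$ are
$\lambda,\lambda^3,\lambda^9$, for some $\lambda\in\FF_{27}$ of order $13$. No
sum of two numbers from $\{1,3,9\}$, equal or not, is divisible by $13$. So $g$
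fixes no non-zero vector of $S^2E^*$, and the class is zero.

For the same reason $g$ fixes no non-zero vector of
$\Lambda^2E^*\cong H^2(E,\CC^\times)$. Since the Sylow $13$-subgroups of $B$ are
cyclic, it follows that $H^2(B,\CC^\times)=0$. Hence the two trivializations
differ on $B$ by a coboundary, and by (V1) they define the same action of $E$ on
$V(u)$. As $C_L(u)=C_F(u)=E$, the second statement follows.
\end{proof}

\section{Proof of the main theorem}
\label{finale}
We now fix trivializations on $F$ and $L$.

\subsection{Counting for $3^3{:}26$}
\label{countF}
Let $u\in E\setminus\{1\}$. The non-trivial classes of the Frobenius group $F$
are represented by $u$ and by the $25$ non-trivial elements of
$\langle gy\rangle$, each of which has centralizer $\langle gy\rangle$. By
\eqref{restrict} and Theorem~\ref{cyclictheorem},
$$d(F)=n_F(u)+d(\langle gy\rangle)=n_F(u)\le\dim V(u)_1=12.$$
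So \eqref{gap} forces $n_F(u)=0$, and Theorem~\ref{anomalytheorem} gives
$n_L(u)=0$.

\subsection{Counting for $\PSL_2(27)$}
\begin{theorem}
No subgroup of the Monster is isomorphic to $\PSL_2(27)$.
\end{theorem}

\begin{proof}
If $L$ is such a subgroup, then its $15$ non-trivial conjugacy classes
contribute to $d(L)$ as follows.

The two classes of elements of order $3$ contribute $0$, by
Section~\ref{countF}.

The seven classes of elements of orders $2$, $7$ and $14$ all have
representatives $x$ in a cyclic group $H$ generated by a $14C$-element. For
these, $n_L(x)\le n_H(x)\le d(H)=0$, by \eqref{restrict} and
Theorem~\ref{cyclictheorem}(b).

The six classes of elements of order $13$ consist of $13B$-elements $x$ with
$C_L(x)=\langle x\rangle$. Each contributes $2$, by
Theorem~\ref{cyclictheorem}(a).

Hence $d(L)=12$, which contradicts \eqref{gap}.
\end{proof}

\end{document}
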